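\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\ecc}[2]{\mathsf{ecc}\left(#1 \mid #2\right)}

\title{Faster eccentricities computation on median graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg\'e, Ducoffe and Habib showed that all weighted eccentricities of an $n$-vertex median graph can be computed in time $O(n\log^4 n)$. We lower this bound to $O(n\log^2 n/\log\log n)$. More precisely, our algorithm takes time $O(nd\log n/\log(d+1))$ on median graphs of dimension $d$. It is deterministic, and it only adds, subtracts and compares weights.

For weighted simplex graphs, we further reach $O(n\log n)$ on the word RAM. This matches the size of the input on hypercubes. The existence of a linear-time algorithm for all median graphs remains open.
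\end{abstract}

\section{Presentation of the contributions}

A connected graph is \emph{median} if any three vertices have exactly one vertex lying on a shortest path between each two of them. Trees, grids and hypercubes are examples, and the survey~\cite{BC08} describes the links of this class with geometry and algebra. The \emph{dimension} $d$ of a median graph is the largest dimension of a hypercube it contains. With $n$ vertices and $m$ edges, one has $m\le dn$ and $d\le\log n$. All logarithms are in base $2$.

B\'en\'eteau, Chalopin, Chepoi and Vax\`es~\cite{BCCV} computed the median set and the Wiener index of these graphs in time $O(m)$. Eccentricities have proved harder. Berg\'e and Habib~\cite{BH} obtained time $2^{O(d\log d)}n$, which is linear for bounded $d$. Berg\'e, Ducoffe and Habib gave the first subquadratic algorithm for arbitrary dimension~\cite{BDH22}, and then solved the following more general problem in time $O(n\log^4 n)$~\cite{BDH24}. To our knowledge, this is the best bound so far, even without weights.

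\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Weighted Eccentricities}\\
\textbf{Input:} A median graph $G=(V,E)$ with vertex weights $\omega$.\\
\textbf{Output:} $\ecc{u}{G,\omega}=\max_{v\in V}\,(\dist(u,v)+\omega(v))$ for every $u\in V$.
\end{minipage}}
\medskip

\textbf{Our contributions.} The main result saves a factor $\log^2 n\log\log n$.

\begin{theorem}\label{th:main}
A deterministic algorithm solves \textsc{Weighted Eccentricities} on median graphs of dimension $d\ge1$ in time
\[
O\!\left(\frac{nd\log n}{\log(d+1)}\right),\qquad\text{and hence in time}\qquad O\!\left(\frac{n\log^2 n}{\log\log n}\right).
\]
The weights may be arbitrary reals, since they are only added, subtracted and compared.
\end{theorem}

The proof occupies Sections~\ref{sec:trees} and~\ref{sec:general}. Its starting point is the \emph{slice decomposition} of~\cite{BDH24}: a median vertex and a vertex farthest from it define at most $d$ convex slices, outside which all eccentricities are known. In~\cite{BDH24}, each slice receives two recursive calls. The decomposition is therefore reserved for very unbalanced graphs, and the recursion is only shown to have depth $O(\log^2 n)$.

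We make three changes. First, we project the weights on each slice before recursing, so that one call suffices and no balance condition is needed. Second, we maintain spanning trees that commute with gate maps, so that the cost of a projection is the number of vertices rather than the number of edges. Third, we remove the slices greedily. A vertex of the $t$-th slice then takes part in $t$ rounds of projections, and its subproblem shrinks by a factor of at least $\max\{2,t\}$.

Our second result concerns \emph{simplex graphs}. The vertices of such a graph are the cliques of another graph, two cliques being adjacent when they differ by one element. The class contains hypercubes, Fibonacci cubes and cogwheels, and its dimension is unbounded. An $O((d^3+\log n)n)$-time algorithm for its unweighted eccentricities appears in~\cite{BDH22}.

\begin{theorem}\label{th:simplex}
On the word RAM with $\Theta(\log n)$-bit words, a deterministic algorithm solves \textsc{Weighted Eccentricities} on simplex graphs in time $O(n\log n)$, for integer weights that fit in $O(1)$ words.
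\end{theorem}

This is proved in Section~\ref{sec:simplex}. The classes that define the slices cut a simplex graph into hypercubes, and there are exactly as many of these hypercubes as there are vertices outside the slices. Those vertices leave the recursion, so each can pay for moving one hypercube to every slice. We move many weights of a hypercube at once by table lookup, in the manner of~\cite{ADKF}. In this way a vertex of the $t$-th slice pays $O(\log(t+1))$ instead of $O(t)$.

\textbf{Perspectives.} The natural goal is time $O(m)$ on all median graphs, and we do not reach it. Theorem~\ref{th:simplex} attains the worst-case input size $\Theta(n\log n)$, but only on a subclass, and Theorem~\ref{th:main} exceeds that size by a factor $\log n/\log\log n$. For bounded $d$, the algorithm of~\cite{BH} remains faster than ours on unweighted graphs. The counting argument behind Theorem~\ref{th:simplex} uses that every vertex of a slice is incident with the class defining that slice. In general median graphs this fails, and the hypercubes can far outnumber the vertices that leave the recursion.

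\section{Preliminaries}

Graphs are finite and simple, and $G=(V,E)$ is a median graph given by adjacency lists. We write $[a]_+=\max\{a,0\}$.

\subsection{Gates and $\Theta$-classes}

The \emph{interval} $I(u,v)$ consists of the vertices on shortest $(u,v)$-paths. A set $S$ is \emph{convex} if it contains $I(u,v)$ for all $u,v\in S$. We identify $S$ with the subgraph it induces. The \emph{gate} of $v$ in $S$ is a vertex $g_S(v)\in S$ that lies in $I(v,u)$ for every $u\in S$.

The \emph{$\Theta$-classes}, or simply \emph{classes}, are the equivalence classes of edges generated by ``being opposite in a $4$-cycle''. We use the following standard facts.

\begin{lemma}[\cite{Mu80,BC08,BCCV}]\label{le:basic}
\leavevmode
\begin{enumerate}
\item Each class is a matching whose removal leaves two components. These components are convex and are called its \emph{halfspaces}, or sides.
\item Let the \emph{signature} $\sigma_{u,v}$ be the set of classes separating $u$ from $v$. A shortest $(u,v)$-path has one edge in each class of $\sigma_{u,v}$ and no other edge. In particular, $\dist(u,v)=|\sigma_{u,v}|$.
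\item Every vertex has a gate in every nonempty convex set $S$. Moreover, $S$ induces a median graph, whose classes are the nonempty traces of the classes of $G$.
\item The classes can be computed in time $O(m)$.
\end{enumerate}
\end{lemma}

We say that a class \emph{meets} a set $T$ if it separates two vertices of $T$.

\begin{lemma}\label{le:gate}
Let $T$ be nonempty and convex. No class meeting $T$ separates a vertex from its gate in $T$. Consequently, the signature of $g_T(u)$ and $g_T(v)$ consists of the classes of $\sigma_{u,v}$ that meet $T$.
\end{lemma}
\begin{proof}
If a class meets $T$, the side containing $v$ also contains some $t\in T$. By convexity it contains $g_T(v)\in I(v,t)$. The other classes separate no two vertices of $T$.
\end{proof}

\subsection{Ladder sets}

The \emph{ladder set} $L_{u,v}$~\cite{BH} consists of the classes of $\sigma_{u,v}$ that have an edge at $u$. These edges lie in a common hypercube~\cite{Mu80,BH}, so $|L_{u,v}|\le d$. The next lemma is the observation behind the slices of~\cite{BDH24}. We include a short proof.

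\begin{lemma}[\cite{BDH24}]\label{le:settled}
Let $v_0\in V$, and let $u^*$ maximize $\dist(v_0,\cdot)+\omega(\cdot)$. If no class of $L_{v_0,u^*}$ separates $u$ from $v_0$, then
\[
\ecc{u}{G,\omega}=\dist(u,v_0)+\ecc{v_0}{G,\omega}.
\]
\end{lemma}
\begin{proof}
The inequality $\le$ follows from the triangle inequality. Let $\mu$ be the median of $v_0,u,u^*$. If $\mu\ne v_0$, the first edge of a shortest $(v_0,\mu)$-path belongs to a class of $L_{v_0,u^*}$ that separates $u$ from $v_0$. Hence $\mu=v_0$, so $v_0\in I(u,u^*)$ and $u^*$ attains the bound.
\end{proof}

\section{Exploiting spanning trees for the computation of gates}\label{sec:trees}

In~\cite{BDH24}, gates are found by the breadth-first search of Chepoi, Labourel and Ratel~\cite{CLR}, which reads all edges of the current subgraph. We show here that a suitable spanning tree is enough. Our trees are similar in spirit to the LexBFS trees of~\cite{BCCV}, but they are defined on all convex sets at once.

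\subsection{Canonical trees}

Fix a vertex $r$. For a class $x$, let $H_x^+$ be its halfspace that does not contain $r$. Order the classes totally, by nondecreasing $\dist(r,H_x^+)$. A \emph{predecessor} of $v$ is a neighbor of $v$ closer to $r$. The \emph{root} of a nonempty convex set $S$ is $r_S=g_S(r)$.

\begin{lemma}\label{le:parent}
Let $S$ be convex, let $v\in S\setminus\{r_S\}$, and let $x$ be the largest class of $\sigma_{r_S,v}$. Then $v$ has a neighbor $p_S(v)\in S$ across $x$. Among the predecessors of $v$ in $S$, it is the one joined to $v$ by the largest class.
\end{lemma}
\begin{proof}
Since $r_S\in I(r,v)$, we have $\sigma_{r_S,v}\subseteq\sigma_{r,v}$, and the set $O=V\setminus H_x^+$ contains $r$ and $r_S$ but not $v$. Put $v'=g_O(v)$, so that $v'\in I(v,r_S)\subseteq S$. A shortest $(v,v')$-path enters $O$ only with its last edge, which therefore belongs to $x$.

Suppose this path has another edge, in a class $z\neq x$. Then $z\in\sigma_{r_S,v}$. By Lemma~\ref{le:gate}, $z$ does not meet $O$. As $r\in O$, it follows that $H_z^+\subseteq H_x^+$. A shortest path from $r$ to $H_z^+$ ends with an edge of $z$, and both ends of that edge lie in $H_x^+$. Thus $\dist(r,H_x^+)<\dist(r,H_z^+)$, contradicting the choice of $x$. So $v'$ is the required neighbor.

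Finally, $\dist(r,u)=\dist(r,r_S)+\dist(r_S,u)$ for every $u\in S$. The predecessors of $v$ in $S$ are therefore its neighbors in $S$ closer to $r_S$, and their edges to $v$ have classes in $\sigma_{r_S,v}$.
\end{proof}

\begin{definition}[Canonical tree]
The tree $\tau_S$ has vertex set $S$, root $r_S$ and parent map $p_S$. Each edge is labeled with its class.
\end{definition}

The path from $r_S$ to $v$ in $\tau_S$ is a shortest path, so its labels form $\sigma_{r_S,v}$.

\begin{lemma}\label{le:maintain}
Start from the partition $\{V\}$, and repeatedly split a part $S$ into two nonempty convex sets. The canonical trees of the new parts can be built in time $O(|S|)$ per split, plus $O(m)$ in total.
\end{lemma}
\begin{proof}
A breadth-first search from $r$ and bucket sorting give, in time $O(m)$, the order of the classes and the predecessors of each vertex sorted by decreasing class. Each vertex also records its current part. To find its new parent, a vertex deletes the entries at the head of its list that lie outside its part. By Lemma~\ref{le:parent}, the first remaining entry is the parent, and only the root has none. Parts never grow, so a deleted entry is never needed again.
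\end{proof}

\subsection{Routines that read only the trees}

The routines below use arrays indexed by classes. These are allocated once and cleaned after each use.

\begin{lemma}\label{le:routines}
Given $\tau_S$, each of the following can be computed in time $O(|S|)$:
\begin{enumerate}
\item the distances from a given $c\in S$ to all vertices of $S$;
\item the partition of $S$ by a given class and, for a given $c\in S$ and all classes meeting $S$, the number of vertices of $S$ that the class separates from $c$;
\item a \emph{median vertex} of $S$, that is, a vertex $v\in S$ minimizing $\sum_{u\in S}\dist(v,u)$;
\item given also $\tau_T$ for a convex set $T\subseteq S$, the gate $g_T(v)$ and the distance $\dist(v,g_T(v))$ for all $v\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Mark the classes on the tree path from $r_S$ to $c$. Their number is $\dist(c,r_S)$. Going down a tree edge decreases the distance to $c$ by one if its class is marked, and increases it by one otherwise.

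(2) A class $x$ separates $v$ from $r_S$ exactly when it occurs on the tree path to $v$, and it occurs there at most once. This gives the partition. It also shows that the number $h_x$ of such vertices is the total size of the subtrees below the edges labeled $x$. The number separated from $c$ is $|S|-h_x$ if $x$ is marked, and $h_x$ otherwise.

(3) The sum of distances from $r_S$ is the sum of the depths. Going down an edge labeled $x$ changes the sum by $|S|-2h_x$.

(4) Write $g=g_T$. We have $g(r_S)=r_T$, since distances from $r$ and from $r_S$ differ by a constant on $S$. Let $v$ be a child of $u$ in $\tau_S$, through a class $x$, and apply Lemma~\ref{le:gate}.
\begin{itemize}
\item If $x$ does not meet $T$, then $g(v)=g(u)$, and no edge of $\tau_T$ is labeled $x$.
\item If $x$ meets $T$, then $g(u)g(v)$ is an edge of $x$. Moreover, $\sigma_{r_T,g(v)}$ is a subset of $\sigma_{r_S,v}$ containing $x$, so $x$ is its largest class. Hence $g(v)$ is the child of $g(u)$ through $x$ in $\tau_T$.
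\end{itemize}
Thus $g(v)$ is the child of $g(u)$ through $x$ if this child exists, and is $g(u)$ otherwise.

To apply this rule, give each $y\in T$ a list of vertices known to have gate $y$. Initially $r_S$ is in the list of $r_T$. Visit $\tau_T$ from the top down. At $y$, write the children of $y$ into an array indexed by classes. While the list of $y$ is nonempty, remove a vertex from it and use the array to place each of its children in $\tau_S$ in the correct list. Then clean the array. Each vertex of $S$ enters one list, once, so the time is $O(|S|)$. Finally, $\dist(v,g(v))=\dist(v,r_T)-\dist(g(v),r_T)$ is given by (1).
\end{proof}

\section{Computation of eccentricities with one call per slice}\label{sec:general}

\subsection{Projected weights}

\begin{definition}[Projection]
Let $T\subseteq S$ be nonempty convex sets and let $\omega$ be a weight function on $S$. The \emph{projection} of $\omega$ on $T$ is
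\[
\omega^T(y)=\max\{\omega(v)+\dist(v,y) : v\in S,\ g_T(v)=y\},\qquad y\in T.
\]
\end{definition}

The maximum includes $v=y$. The modified weights of~\cite{BDH24} leave this term out, and a second recursive call accounts for it.

\begin{lemma}\label{le:projection}
For every $u\in T$, we have $\ecc{u}{T,\omega^T}=\ecc{u}{S,\omega}$. Given $\tau_S$ and $\tau_T$, the function $\omega^T$ can be computed in time $O(|S|)$.
\end{lemma}
\begin{proof}
For $v\in S$ we have $\dist(u,v)=\dist(u,g_T(v))+\dist(g_T(v),v)$. Grouping the vertices $v$ by their gates proves the equality. The time bound follows from Lemma~\ref{le:routines}(4).
\end{proof}

\subsection{Greedy slice decomposition}

Let $S$ be convex, with weights $\omega$. Let $v_0$ be a median vertex of $S$, and let $u^*\in S$ maximize $\dist(v_0,\cdot)+\omega(\cdot)$. Put $L=L_{v_0,u^*}$ and $\ell=|L|\le d$. For $x\in L$, let $H_x$ be the halfspace of $x$ that does not contain $v_0$.

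\begin{definition}[Greedy slices]
Let $R_0=S$. For $t=1,\dots,\ell$, choose $x_t\in L\setminus\{x_1,\dots,x_{t-1}\}$ maximizing $|R_{t-1}\cap H_{x_t}|$, and put
\[
S_t=R_{t-1}\cap H_{x_t},\qquad R_t=R_{t-1}\setminus S_t.
\]
The sets $S_t$ are the \emph{slices}. The vertices of $R_\ell$ are \emph{settled}.
\end{definition}

These sets are intersections of $S$ with halfspaces, so they are convex. They are also nonempty: $R_t$ contains $v_0$, and $S_t$ contains the neighbor of $v_0$ across $x_t$.

\begin{lemma}\label{le:sizes}
For $1\le t\le\ell$, we have $|S_t|\le |S|/\max\{2,t\}$.
\end{lemma}
\begin{proof}
Moving from $v_0$ to its neighbor across $x_t$ changes the sum of distances to $S$ by $|S|-2|S\cap H_{x_t}|$. This change is nonnegative, so $|S_t|\le|S|/2$. For $t<\ell$, the greedy choice gives
\[
|S_{t+1}|=|R_t\cap H_{x_{t+1}}|\le|R_{t-1}\cap H_{x_{t+1}}|\le|S_t|.
\]
The slices are disjoint and their sizes are nonincreasing, so $t|S_t|\le|S|$.
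\end{proof}

\subsection{Summary and analysis}

The algorithm performs the preprocessing of Lemmas~\ref{le:basic} and~\ref{le:maintain}, and then calls $\textsc{Slice}(V,\omega)$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm} $\textsc{Slice}(S,\omega)$\\
\textbf{Input:} A convex set $S$, its tree $\tau_S$, and weights $\omega$ on $S$.\\
\textbf{Output:} $\ecc{u}{S,\omega}$ for every $u\in S$.
\begin{enumerate}
\item Compute $v_0$, $u^*$, $e_0=\ecc{v_0}{S,\omega}$ and $L$. Set $R_0=S$ and $\omega_0=\omega$.
\item For $t=1,\dots,\ell$:
\begin{enumerate}
\item choose $x_t$, split $R_{t-1}$ into $S_t$ and $R_t$, and build their trees;
\item let $\eta_t$ and $\omega_t$ be the projections of $\omega_{t-1}$ on $S_t$ and $R_t$ respectively.
\end{enumerate}
\item For each $u\in R_\ell$, output $\dist(u,v_0)+e_0$.
\item For $t=1,\dots,\ell$, call $\textsc{Slice}(S_t,\eta_t)$.
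\end{enumerate}
\end{minipage}}
\medskip

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Correctness.} Step~3 is correct by Lemma~\ref{le:settled}, applied to the median graph $S$. By Lemma~\ref{le:projection} and induction on $t$, the eccentricities in $(R_t,\omega_t)$ and $(S_t,\eta_t)$ agree with those in $(S,\omega)$. The slices are smaller than $S$, so Step~4 is correct by induction on $|S|$. When $|S|=1$, we have $\ell=0$ and no call is made.

\emph{Cost of one call.} Lemma~\ref{le:routines} gives $v_0$, $u^*$, $e_0$ and the distances from $v_0$ and $u^*$ in time $O(|S|)$. We find $L$ by scanning the adjacency list of $v_0$ for neighbors in $S$ that are closer to $u^*$. Since $v_0$ is settled in this call, no list is scanned twice during the whole execution. These scans cost $O(m)$ in total, as does the additive term of Lemma~\ref{le:maintain}.

Apart from these two terms, iteration $t$ of Step~2 takes time $O(|R_{t-1}|)$, by Lemmas~\ref{le:maintain}, \ref{le:routines} and~\ref{le:projection}. Without its recursive calls, the call therefore costs
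\begin{equation}\label{eq:cost}
O\Bigl(|S|+\sum_{t=1}^{\ell}|R_{t-1}|\Bigr)=O\Bigl((\ell+1)|R_\ell|+\sum_{t=1}^{\ell}t\,|S_t|\Bigr).
\end{equation}

\emph{Total cost.} Put $D=d+1$. Following~\eqref{eq:cost}, charge $t$ to each vertex of $S_t$ and $D$ to each settled vertex. A fixed vertex passes through slices of indices $t_1,\dots,t_k$, and is then settled. Let $a_i=\max\{2,t_i\}$, so that $2\le a_i\le D$. Lemma~\ref{le:sizes} gives $\prod_i a_i\le n$.

The function $a/\log a$ is increasing for $a\ge3$ and equals $2$ at $a=2$. Hence $a_i\le(2D/\log D)\log a_i$, and the charge of the vertex is at most
\[
D+\sum_{i=1}^k a_i\le D+\frac{2D}{\log D}\log n\le\frac{3D\log n}{\log D}.
\]
Summing over the vertices and adding $O(m)=O(dn)$ proves the first bound. The second follows from $d\le\log n$.
\end{proof}

\section{Computation of eccentricities on simplex graphs}\label{sec:simplex}

For a graph $\Gamma$, let $K(\Gamma)$ be its family of cliques, including $\emptyset$. In the simplex graph on $K(\Gamma)$, the classes correspond to the vertices of $\Gamma$, the distance between $X$ and $Y$ is $|X\triangle Y|$, and $d$ is the largest size of a clique.

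\subsection{Reduction to small values}

Simplex graphs are the median graphs having a vertex $r$ incident with every class~\cite{BDH22}. For any such $r$, the map $v\mapsto\sigma_{r,v}$ identifies $G$ with $K(\Gamma)$, where two classes are adjacent in $\Gamma$ if they occur on a common $4$-cycle. We find $r$ in time $O(m)$ from the degrees and use it as the root, so $r=\emptyset$. The parent of a clique in $\tau_V$ is obtained by deleting its largest element.

If $\Gamma'$ is an induced subgraph of $\Gamma$, then $K(\Gamma')$ is convex and its canonical tree is the restriction of $\tau_V$. By Lemma~\ref{le:gate}, the gate of $Y$ in $K(\Gamma')$ is $Y\cap V(\Gamma')$.

An \emph{instance} is such a family $K=K(\Gamma')$, given by its own copy of its tree, together with values $W:K\to\{0,\dots,2d\}$. The task is to compute
\[
F(X)=\max_{Y\in K}\,\bigl[W(Y)-2|X\cap Y|\bigr]_+\qquad\text{for all }X\in K.
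\]

\begin{lemma}\label{le:reduce}
\textsc{Weighted Eccentricities} on $K(\Gamma)$ reduces in time $O(m)$ to an instance on $K(\Gamma)$.
\end{lemma}
\begin{proof}
Let $M=\max_Y(\omega(Y)+|Y|)$ and $W(Y)=[\omega(Y)+|Y|-M+2d]_+$. The eccentricity of $X$ is
\[
|X|+\max_Y\,\bigl(\omega(Y)+|Y|-2|X\cap Y|\bigr).
\]
The maximum is at least $M-2d$, so the truncations do not affect it. The eccentricity is thus $|X|+M-2d+F(X)$.
\end{proof}

A value occupies $\varphi=\lceil\log(2d+1)\rceil=O(\log\log n)$ bits. Let $B$ be the largest integer with $2^B\varphi\le\frac14\log n$. Here $n$ always denotes the size of the original graph. We may assume that $n$ is large enough that $B\ge0$, and then
\begin{equation}\label{eq:B}
2^B=\Omega(\log n/\log\log n).
\end{equation}
Tables indexed by pairs of $\frac14\log n$-bit strings are built once, in time $o(n)$. They support the following operations in constant time:
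\begin{itemize}
\item taking the entrywise maximum of two packed arrays of at most $2^B$ values;
\item on masks of at most $\log n$ bits, cut into $O(1)$ pieces: counting the set bits, finding the $i$-th set bit, and extracting or depositing bits at the positions given by another mask.
\end{itemize}

\subsection{Cutting an instance into hypercubes}

Consider an instance $(K,W)$ with $N=|K|$. As in the partition refinement of~\cite{BDH22}, we branch on a clique $J$ maximizing $W$. Let $\ell=|J|$, and put
\[
K_0=\{Z\in K: Z\cap J=\emptyset\},\qquad s=|K_0|.
\]
The cliques of $K_0$ are \emph{settled}, since $F(Z)=W(J)$ for each of them.

For $Z\in K_0$, let $D(Z)=\{x\in J: Z\cup\{x\}\in K\}$. As $J$ is a clique, the members of $K$ are exactly the sets $Z\cup T$ with $Z\in K_0$ and $T\subseteq D(Z)$. Thus $K$ is partitioned into $s$ hypercubes, one for each settled clique, and
\begin{equation}\label{eq:cubes}
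\sum_{Z\in K_0}2^{|D(Z)|}=N.
\end{equation}

Order $J=\{x_1,\dots,x_\ell\}$ greedily, as before. That is, $R_t$ is the family of cliques avoiding $x_1,\dots,x_t$, and $x_t$ maximizes the size of $S_t=\{X\in R_{t-1}:x_t\in X\}$. The sizes $|S_t|$ are nonincreasing, as in Lemma~\ref{le:sizes}. Moreover, deleting $x_t$ maps $S_t$ injectively into $K\setminus S_t$. Hence
\begin{equation}\label{eq:shrink}
|S_t|\le N/\max\{2,t\}.
\end{equation}

\begin{lemma}\label{le:setup}
In time $O(N+\ell s)$, one can compute the order of $J$, all masks $D(Z)$, and tables converting between the nodes of $\tau_K$ and the pairs $(Z,T)$.
\end{lemma}
\begin{proof}
The sets $Y\setminus J$ are gates in $K_0$, given by Lemma~\ref{le:routines}(4). The masks $Y\cap J$ are computed down the tree. The mask $D(Z)$ is the union of those with $Y\setminus J=Z$. All this takes time $O(N)$.

If $U$ is the set of elements of $J$ already chosen, the number of cliques that avoid $U$ and contain $x\in J\setminus U$ is
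\[
\sum_{Z:\ x\in D(Z)}2^{|D(Z)\setminus U|-1}.
\]
We maintain these counters. After choosing $x_t$, we scan $K_0$, and each $Z$ with $x_t\in D(Z)$ updates its contributions in time $O(|D(Z)|)$. The total time is $O(\ell s+\ell^2+\sum_Z|D(Z)|^2)$. This is $O(\ell s+N)$, by~\eqref{eq:cubes} and $2^\ell\le N$. Finally, we recompute the masks in the new order and store each node $Z\cup T$ in an array of length $2^{|D(Z)|}$ attached to $Z$.
\end{proof}

We now define the recursive instances. Let $D_t(Z)=D(Z)\cap\{x_{t+1},\dots,x_\ell\}$, and put
\[
K_t=\{X\setminus\{x_t\}:X\in S_t\}=\{Z\cup T: Z\in K_0,\ x_t\in D(Z),\ T\subseteq D_t(Z)\}.
\]
This is the clique family of the subgraph of $\Gamma'$ induced by the neighbors of $x_t$ other than $x_1,\dots,x_{t-1}$. For $Z\in K_0$, let $\pi_t(Z)$ be the set of neighbors of $x_t$ in $Z$. For $T\subseteq D_t(Z)$, the set $\pi_t(Z)\cup T$ belongs to $K_t$, and we define
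\[
V_t(Z,T)=\max_{U\subseteq D(Z)\setminus D_t(Z)}\bigl[W(Z\cup T\cup U)-2|U\cap\{x_t\}|\bigr]_+ .
\]
The values of the $t$-th instance are
\begin{equation}\label{eq:Wt}
W_t(C)=\max\{V_t(Z,T): Z\in K_0,\ T\subseteq D_t(Z),\ \pi_t(Z)\cup T=C\},\qquad C\in K_t.
\end{equation}
The set in~\eqref{eq:Wt} is nonempty, as one can take $Z=C\setminus J$ and $T=C\cap J$.

\begin{lemma}\label{le:child}
If $F_t$ is the solution of $(K_t,W_t)$, then $F(C\cup\{x_t\})=F_t(C)$ for every $C\in K_t$.
\end{lemma}
\begin{proof}
Each $Y\in K$ is uniquely of the form $Z\cup T\cup U$ as above. The set $C$ avoids $x_1,\dots,x_t$ and consists of neighbors of $x_t$. Therefore
\[
|(C\cup\{x_t\})\cap Y|=|C\cap(\pi_t(Z)\cup T)|+|U\cap\{x_t\}|.
\]
Maximize first over $U$, and then over the pairs $(Z,T)$ with a given value of $\pi_t(Z)\cup T$. The intermediate truncation has no effect, because $[[a]_+-b]_+=[a-b]_+$ for $b\ge0$.
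\end{proof}

\subsection{Projecting packed blocks}

Evaluating~\eqref{eq:Wt} one term at a time would cost $|R_t|$. The next lemma essentially divides this cost by $\min\{t,2^B\}$.

\begin{lemma}\label{le:packed}
Let $b_t=\min\{B,\lfloor\log t\rfloor\}$. After $O(N)$ initialization, the instances $(K_t,W_t)$ can be built for $t=1,\dots,\ell$ in turn, the $t$-th in time
\[
O\bigl(s+|R_t|/2^{b_t}+(b_t+1)|S_t|\bigr).
\]
\end{lemma}
\begin{proof}
We number the subsets of any $D\subseteq J$ in binary, with one bit per element of $D$. Elements of larger index take the less significant bits. The tables convert between a subset and its number in constant time. Arrays indexed by subsets are stored in this order, packed in $\varphi$-bit fields.

\emph{Step 1: the arrays $V_t$.} We eliminate one coordinate at a time, as in Yates's algorithm~\cite{Ya}. For each $Z\in K_0$ we maintain the packed array
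\[
A_t(Z,T)=\max_{U\subseteq D(Z)\setminus D_t(Z)}W(Z\cup T\cup U),\qquad T\subseteq D_t(Z),
\]
starting from $A_0(Z,T)=W(Z\cup T)$. If $x_t\notin D(Z)$, both $A_t(Z,\cdot)$ and $V_t(Z,\cdot)$ equal $A_{t-1}(Z,\cdot)$, and we reuse that array without copying it. Otherwise,
\begin{align*}
A_t(Z,T)&=\max\{A_{t-1}(Z,T),\ A_{t-1}(Z,T\cup\{x_t\})\},\\
V_t(Z,T)&=\max\{A_{t-1}(Z,T),\ A_{t-1}(Z,T\cup\{x_t\})-2\}.
\end{align*}
We compute these entries one by one. The pairs $(Z,T)$ involved are exactly those describing $K_t$, so the step takes time $O(s+|S_t|)$. The same enumeration extracts $\tau_{K_t}$ from $\tau_K$.

\emph{Step 2: the map $\pi_t$.} The set $\pi_t(Z)$ is the gate of $Z$ in $K_0\cap K_t=\{Z'\in K_0:x_t\in D(Z')\}$. Lemma~\ref{le:routines}(4), applied inside $K_0$, gives all these gates in time $O(s)$.

\emph{Step 3: sending blocks.} For a clique $C$ and $0\le\beta\le|C\cap J|$, let $\last_\beta(C)$ consist of the $\beta$ elements of $C\cap J$ of largest index. A \emph{block of rank $\beta$ at $C$} is a packed array indexed by the subsets $Q$ of $\last_\beta(C)$. Its entry $Q$ is a \emph{candidate value} for the clique $(C\setminus\last_\beta(C))\cup Q$.

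For each $C\in K_t$ and each $\beta\le\min\{b_t,|C\cap J|\}$, we store one block, initially zero. To \emph{send} a block to $C$ is to replace the stored block of the same rank by the entrywise maximum of the two. This takes constant time.

For each $Z\in K_0$, put $\beta=\min\{b_t,|D_t(Z)|\}$ and $P=\last_\beta(D_t(Z))$. Cut the array $V_t(Z,\cdot)$ into consecutive segments of $2^\beta$ entries. A segment holds the values $V_t(Z,T_0\cup Q)$ for all $Q\subseteq P$, where $T_0\subseteq D_t(Z)\setminus P$ is fixed. The clique $C=\pi_t(Z)\cup T_0\cup P$ belongs to $K_t$ and satisfies $\last_\beta(C)=P$. So the segment is a block of rank $\beta$ at $C$, and we send it there.

In this way, every term $V_t(Z,T)$ of~\eqref{eq:Wt} is offered as a candidate value for $\pi_t(Z)\cup T$, and for no other clique. The arrays have $|R_t|$ entries in total, so there are at most $s+|R_t|/2^{b_t}$ segments.

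\emph{Step 4: unpacking.} For $\beta=b_t,\dots,1$ in this order, consider each $C\in K_t$ with $|C\cap J|\ge\beta$. Let $y$ be the element of smallest index in $\last_\beta(C)$. Then
\[
\last_{\beta-1}(C)=\last_{\beta-1}(C\setminus\{y\})=\last_\beta(C)\setminus\{y\}.
\]
Split the rank-$\beta$ block stored at $C$ into its two halves. The half with $y\in Q$ is a block of rank $\beta-1$ at $C$. The half with $y\notin Q$ is a block of rank $\beta-1$ at $C\setminus\{y\}\in K_t$. We send both.

Each entry remains a candidate for the same clique, so the largest candidate of every clique is preserved. The initial zeros are harmless because all values are nonnegative. At the end, the rank-$0$ block at $C$ is therefore $W_t(C)$. Initializing and unpacking the stored blocks takes time $O((b_t+1)|S_t|)$.
\end{proof}

\subsection{Summary and analysis}

On an instance $(K,W)$, the algorithm chooses $J$, outputs $W(J)$ for the settled cliques, builds the instances $(K_t,W_t)$, and solves each of them recursively.

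\begin{proof}[Proof of Theorem~\ref{th:simplex}]
Correctness follows from Lemmas~\ref{le:reduce} and~\ref{le:child}, by induction on $|K|$. If $J=\emptyset$, every clique is settled.

By Lemmas~\ref{le:setup} and~\ref{le:packed}, a call without its recursive calls costs
\[
O\Bigl(N+\ell s+\sum_{t=1}^\ell\bigl(|R_t|/2^{b_t}+(b_t+1)|S_t|\bigr)\Bigr).
\]
We distribute this cost among the cliques. A settled clique receives $O(\ell+1)=O(\log n)$. A clique of $S_u$ belongs to $R_t$ only for $t<u$. Since $2^{-b_t}\le2/t+2^{-B}$, it receives
\[
O\Bigl(1+b_u+\sum_{t<u}\bigl(2/t+2^{-B}\bigr)\Bigr)=O\bigl(\log(u+1)+u/2^B\bigr).
\]
The function $u/\log(u+1)$ is increasing and $u\le\log n$, so~\eqref{eq:B} gives $u/2^B=O(\log(u+1))$. The charge is thus $O(\log\max\{2,u\})$.

Follow a clique through the recursion, identifying $X\in S_u$ with $X\setminus\{x_u\}\in K_u$. If it passes through slices of indices $u_1,\dots,u_k$ before being settled, then $\prod_i\max\{2,u_i\}\le n$ by~\eqref{eq:shrink}. Its total charge is therefore $O(\log n)$. Summing over the $n$ cliques and adding the $O(m)=O(n\log n)$ preprocessing completes the proof.
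\end{proof}

\end{document}
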